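# Holomorphic extensions of representations: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krötz and Stanton proved that the orbit map of a $K$-finite vector in an irreducible Banach representation of a linear simple Lie group $G$ extends holomorphically to a $G$-$K_{\mathbb C}$ double coset domain in $G_{\mathbb C}$. We give a short proof, valid on the full domain for every linear semisimple group. The Lax–Milgram lemma shows that the orbit map solves a linear ordinary differential equation with bounded holomorphic coefficients, and solving this equation gives the extension. The only hypothesis needed on the representation is the necessary one, that its $K$-finite vectors be smooth. The complex Iwasawa decomposition of the domain follows.

## Introduction

A solution of a linear differential equation with holomorphic coefficients can be continued as far as the coefficients can. For $\mathrm{Sl}(2,\mathbb R)$ this accounts for the continuation of $K$-finite matrix coefficients. An orbit $t\mapsto\pi(\exp tX)v$ also solves a linear equation, namely $u'=Xu$, but here the coefficient is an unbounded operator and the principle does not apply. Nevertheless Krötz and Stanton, in [KrSt04, Th. 3.1], showed that the orbit maps of $K$-finite vectors extend to a domain in $G_{\mathbb C}$ that does not depend on $\pi$. Their estimates for automorphic functions rest on this extension theorem. Our goal is to prove it by rewriting the equation so that its coefficients become bounded.

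The original proof continues the Iwasawa decomposition, using matrix calculations for the classical groups and a smaller domain for the exceptional ones. It then applies Casselman's subrepresentation theorem and the Casselman–Wallach theorem. The continuation of the Iwasawa decomposition on the full domain was established for all groups in work of Huckleberry [Hu02], Matsuki [Ma03] and others.

The simplest earlier approach known to us, and the closest to ours, is that of Krötz and Schlichtkrull [KrSc09]. They extend $K$-finite eigenfunctions of the Casimir operator in three stages. Analytic elliptic regularity gives a uniform neighborhood of $G$. Zerner's theorem on continuation across noncharacteristic hypersurfaces gives the regular part of the domain. Bochner's tube theorem and removal of singularities give the rest. Simon [Si24] deduced from this the extension theorem for Hilbert representations.

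The proof below uses none of these results. It needs no root systems and no distinction between regular and singular points, and it does not presuppose that $K$-finite vectors are analytic. We write down one second order operator depending holomorphically on a parameter. Integration by parts shows that it is coercive, because the cosine is positive on $]-\frac\pi2,\frac\pi2[$. Its inverse supplies the bounded coefficients. For unitary representations the analysis thus consists of the Lax–Milgram lemma and Picard iteration. Banach representations require in addition Sobolev's lemma and the closed graph theorem.

Several ideas are borrowed. From [KrSc09] come the observations that the Casimir operator and $K$-finiteness suffice, and that the Iwasawa decomposition can be recovered afterwards. Conjugating an elliptic operator by a group and continuing its resolvent in the group parameter is the method of Combes and Thomas [CoTh73] for Schrödinger operators. Gårding inequalities in group representations are well known (see [Ro91]), as are weighted $L^2$-norms of matrix coefficients (see [BeKr14]). Lemma 1.1 is due to Akhiezer and Gindikin [AkGi90], and formula (3.3) is used in the same way in [FNO23] and [Si24]. What we believe to be new is the operator (2.1) and the resulting equation (3.2).

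## 1. Coordinates on the double coset domain

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a real semisimple Lie algebra, with involution $\theta$ and Killing form $B$. Let $G_{\mathbb C}$ be any connected complex Lie group with Lie algebra $\mathfrak g_{\mathbb C}$, and let $G,K,K_{\mathbb C}$ be the analytic subgroups belonging to $\mathfrak g,\mathfrak k,\mathfrak k_{\mathbb C}$. Then $G=\exp(\mathfrak p)K$, the group $K$ is compact, and its finite-dimensional representations extend holomorphically to $K_{\mathbb C}$.

We give $\mathfrak g$ the inner product $-B(\cdot,\theta\,\cdot)$. In an orthonormal basis, $\operatorname{Ad}(K_{\mathbb C})$ consists of complex orthogonal matrices. For $X\in\mathfrak p$ the matrix $\operatorname{ad}X$ is real symmetric and interchanges $\mathfrak k$ and $\mathfrak p$. Using the operator norm, set
$$\omega=\{X\in\mathfrak p:\ \|\operatorname{ad}X\|<\tfrac\pi2\},\qquad \Xi=G\exp(i\omega)K_{\mathbb C}.$$
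If $\mathfrak a\subseteq\mathfrak p$ is maximal abelian, then $\omega=\operatorname{Ad}(K)(\omega\cap\mathfrak a)$. Hence $\Xi=GB^1_{\mathbb C}K_{\mathbb C}$, where $B^1_{\mathbb C}=\exp(\mathfrak a+i(\omega\cap\mathfrak a))$. This is the domain $G\Omega K_{\mathbb C}$ of [KrSt04] when $G$ is classical, and contains it otherwise.

**Lemma 1.1.** (i) *The map $G\times\omega\times K_{\mathbb C}\to G_{\mathbb C}$, $(g,X,k)\mapsto g\exp(iX)k$, is a submersion. In particular $\Xi$ is open and connected.*

(ii) *If $g\exp(iX)k=g'\exp(iX')k'$, then there is an $h\in K$ with $g'=gh$, $X=\operatorname{Ad}(h)X'$ and $k=hk'$.*

*Proof.* (i) By equivariance it suffices to consider the point $(\mathbf 1,X,\mathbf 1)$. After left translation to $\mathbf 1$, the image of the differential contains $\mathfrak k_{\mathbb C}$. For $P,Q\in\mathfrak p$ it sends $(P,Q,0)$ to
$$\cos(\operatorname{ad}X)P+i\int_0^1\cos(s\operatorname{ad}X)Q\,ds \mod \mathfrak k_{\mathbb C}.$$
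All these cosines are positive definite on $\mathfrak p$, so the differential is onto.

(ii) Write $g^{-1}g'=\exp(P)h$ with $P\in\mathfrak p$, $h\in K$, and put $Q=\operatorname{Ad}(h)X'$. Then
$$\exp(iX)k=\exp(P)\exp(iQ)hk'.$$
Applying $z\mapsto\operatorname{Ad}(z)\operatorname{Ad}(z)^t$ gives $e^{2i\operatorname{ad}X}=pup$, where $p=e^{\operatorname{ad}P}$ is positive and $u=e^{2i\operatorname{ad}Q}$ is unitary. Since $pup$ is unitary, $up^2u^{-1}=p^{-2}$. Taking logarithms gives $\operatorname{ad}(uP)=-\operatorname{ad}P$, that is, $uP=-P$. But $-1$ is not an eigenvalue of $u$, so $P=0$. Now principal logarithms give $X=Q$, and therefore $k=hk'$. $\square$

We shall often use the identity theorem: a holomorphic map on a connected complex manifold is determined by its values on a nonempty open subset of a real form.

## 2. A family of elliptic operators

Choose orthonormal bases $(P_j)$ of $\mathfrak p$ and $(Y_j)$ of $\mathfrak k$. The Casimir element is $\mathcal C=\sum P_j^2-\sum Y_j^2$. Fix $X\in\omega$, set $\nu=2/\cos\|\operatorname{ad}X\|$, and define elements of $\mathcal U(\mathfrak g_{\mathbb C})$ by
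$$L_Z=-\mathcal C-\nu\sum_j Y_j\,(e^{\operatorname{ad}Z}Y_j)\qquad(Z\in\mathfrak g_{\mathbb C}).\tag{2.1}$$
If $v$ is a smooth vector of a representation $\pi$ and $Z\in\mathfrak g$, then
$$L_Z\,\pi(\exp Z)v=-\pi(\exp Z)\,\mathcal Cv-\nu\sum_jY_j\,\pi(\exp Z)\,Y_jv.\tag{2.2}$$

**Definition 2.1.** A continuous representation $(\sigma,\mathcal H)$ of $G$ on a Hilbert space is *almost unitary* if for each $S\in\mathfrak g$ there is a constant $c_S$ with
$$|\langle Su,w\rangle+\langle u,Sw\rangle|\le c_S\|u\|\,\|w\|\qquad(u,w\in\mathcal H^\infty).\tag{2.3}$$

Unitary representations have this property with $c_S=0$. For an almost unitary representation let $\mathcal H^1$ be the completion of the space $\mathcal H^\infty$ of smooth vectors in the norm
$$\|u\|_1^2=\|u\|^2+\sum\|P_ju\|^2+\sum\|Y_ju\|^2,$$
and let $\mathcal H^{-1}$ be its antidual. There are natural maps $\mathcal H^1\to\mathcal H\to\mathcal H^{-1}$, which we suppress in the notation. Each element of $\mathfrak g_{\mathbb C}$ extends from $\mathcal H^\infty$ to a bounded operator $\mathcal H^1\to\mathcal H$ and, by (2.3), to a bounded operator $\mathcal H\to\mathcal H^{-1}$. Thus $L_Z:\mathcal H^1\to\mathcal H^{-1}$ is bounded and depends holomorphically on $Z$.

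**Lemma 2.2.** *Let $(\sigma,\mathcal H)$ be almost unitary. There exist $\mu>0$ and a convex open neighborhood $U\subseteq\mathfrak g_{\mathbb C}$ of the segment $[0,iX]$ such that $L_Z+\mu:\mathcal H^1\to\mathcal H^{-1}$ is invertible for all $Z\in U$.*

*Proof.* Let $u\in\mathcal H^\infty$, and write $\equiv$ for equality up to $O(\|u\|\,\|u\|_1)$. For $S,S'\in\mathfrak g$, (2.3) gives
$$\langle SS'u,u\rangle\equiv-\langle S'u,Su\rangle.$$
Interchanging $S$ and $S'$ conjugates the right side, and changes the left side only by $\langle[S,S']u,u\rangle\equiv0$. Hence $\operatorname{Im}\langle SS'u,u\rangle\equiv0$.

Let $Z=itX$ with $0\le t\le1$, so that $e^{\operatorname{ad}Z}=\cos(t\operatorname{ad}X)+i\sin(t\operatorname{ad}X)$. By what was just shown, the contribution of the sine to $\operatorname{Re}\langle L_Zu,u\rangle$ is $\equiv0$. The cosine preserves $\mathfrak k$, and its matrix $(c_{jl})$ there is symmetric with eigenvalues at least $2/\nu$. Therefore, uniformly in $t$,
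$$\operatorname{Re}\langle L_Zu,u\rangle\equiv\sum\|P_ju\|^2-\sum\|Y_ju\|^2+\nu\sum_{j,l}c_{jl}\langle Y_lu,Y_ju\rangle\ \ge\ \|u\|_1^2-\|u\|^2 .$$
So for some $c>0$,
$$\operatorname{Re}\langle L_Zu,u\rangle\ \ge\ \|u\|_1^2-c\|u\|\,\|u\|_1\ \ge\ \tfrac12\|u\|_1^2-\tfrac{c^2}2\|u\|^2 .$$
With $\mu=c^2/2$ we get $\operatorname{Re}\langle(L_Z+\mu)u,u\rangle\ge\frac12\|u\|_1^2$ on $\mathcal H^1$. By the Lax–Milgram lemma, $L_Z+\mu$ is invertible for $Z\in[0,iX]$. Invertibility is an open condition, so we may take for $U$ an $\varepsilon$-neighborhood of the segment. $\square$

*Example 2.3.* Let $\mathfrak g=\mathfrak{sl}(2,\mathbb R)$ with standard basis $H,E,F$, and put $P=E+F$, $Y=E-F$. For $X=\frac\varphi2H$ with $|\varphi|<\frac\pi2$ one finds
$$8L_{iX}=-(H^2+P^2+Y^2)-2i\tan\varphi\cdot YP .$$
This is the Laplacian plus a term with purely imaginary symbol. The boundary of the domain occurs at the poles of the tangent.

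## 3. Holomorphic extension of orbit maps

A Banach representation $(\pi,E)$ is a strongly continuous representation on a complex Banach space. We write $E_K$ for its $K$-finite vectors and $E^\infty$ for its smooth vectors.

**Theorem 3.1.** *Let $(\pi,E)$ be a Banach representation of $G$ with $E_K\subseteq E^\infty$. For every $v\in E_K$ there is a $G$-equivariant holomorphic map $F_v:\Xi\to E$ with $F_v(g)=\pi(g)v$ for $g\in G$.*

*Remark 3.2.* The hypothesis $E_K\subseteq E^\infty$ is plainly necessary for the conclusion. It holds for every admissible representation, since the smooth vectors are dense in each $K$-isotypic component. In particular it holds for irreducible unitary representations, which are admissible by Harish-Chandra's theorem [Wal88, §3.4].

Theorem 3.1 therefore contains [KrSt04, Th. 3.1]. There, irreducible Banach representations are tacitly taken to be admissible, as the proof begins by applying Casselman's theorem to $E_K$. (Topological irreducibility alone does not imply admissibility [So88].)

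We first continue the orbit map along a segment, in two lemmas, and then assemble the pieces. Throughout, $(\pi,E)$ is as in the theorem, so that $E_K$ is stable under $\mathcal U(\mathfrak g_{\mathbb C})$, and $X\in\omega$.

*The differential equation.*

**Lemma 3.3.** *Let $(\sigma,\mathcal H)$ be almost unitary, let $U$ be as in Lemma 2.2, and let $\iota:E\to\mathcal H$ be a bounded intertwining operator. For $v\in E_K$, the map $Z\mapsto\iota\,\pi(\exp Z)v$ extends holomorphically from $U\cap\mathfrak g$ to $U$.*

*Proof.* Let $W$ be a finite sum of $K$-isotypic components of $E$ that contains $v$. It is stable under $\mathcal C$ and the $Y_j$. Every element of $\mathcal U(\mathfrak g_{\mathbb C})$ is bounded as a map $W\to E$. This is trivial in the admissible case, where $\dim W<\infty$. In general it follows from the closed graph theorem, since $W$ is closed in $E$ and contained in $E^\infty$.

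Let $\mathcal B$ be the Banach space of bounded operators $W\to\mathcal H$. For $Z\in U$ and $T\in\mathcal B$ define a bounded operator $W\to\mathcal H^1$ by
$$R_Z(T)=(L_Z+\mu)^{-1}\Big(T\,(\mu-\mathcal C)-\nu\sum_jY_j\,T\,Y_j\Big).\tag{3.1}$$
Here the operators to the right of $T$ act on $W$, and the $Y_j$ to its left map $\mathcal H$ to $\mathcal H^{-1}$. Regarding $Z$ as an operator $\mathcal H^1\to\mathcal H$, consider the initial value problem in $\mathcal B$
$$T'(t)=Z\,R_{tZ}(T(t)),\qquad T(0)=\iota|_W\qquad(0\le t\le1).\tag{3.2}$$
The coefficient $T\mapsto ZR_{tZ}(T)$ is a bounded linear operator on $\mathcal B$. It is norm continuous in $(t,Z)\in[0,1]\times U$ and holomorphic in $Z$. Hence (3.2) has a unique solution $T_Z$. The Picard series converges locally uniformly in $Z$, so $Z\mapsto T_Z(1)$ is holomorphic on $U$.

For real $Z\in U\cap\mathfrak g$ put $\Phi(Z)=\iota\,\pi(\exp Z)|_W$. This operator takes values in $\mathcal H^\infty$, and (2.2) says precisely that $\Phi(Z)=R_Z(\Phi(Z))$. Since $Z^2$ is bounded on $W$, Taylor's formula shows that $t\mapsto\Phi(tZ)$ is differentiable in $\mathcal B$, with derivative
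$$Z\,\Phi(tZ)=Z\,R_{tZ}(\Phi(tZ)).$$
So it solves (3.2), and $T_Z(1)=\Phi(Z)$. Thus $Z\mapsto T_Z(1)v$ is the required extension. $\square$

*Banach representations.* If $\pi$ is unitary, the next lemma is just the case $\iota=\mathrm{id}$ of the preceding one.

**Lemma 3.4.** *There is a convex open neighborhood $U\subseteq\mathfrak g_{\mathbb C}$ of $[0,iX]$ such that, for every $v\in E_K$, the map $Z\mapsto\pi(\exp Z)v$ extends from $U\cap\mathfrak g$ to a holomorphic map $U\to E$.*

*Proof.* Write $\|g\|=\|\operatorname{Ad}g\|$. If $g=\exp(P)k$ with $P\in\mathfrak p$ and $k\in K$, then $\|g\|=e^{\|\operatorname{ad}P\|}$, while $\|\pi(g)\|$ and the density of Haar measure grow at most exponentially in $P$. So we can choose $d>0$ with
$$\int_G\|\pi(g)\|^2\,\|g\|^{-d}\,dg<\infty.$$
Let $G$ act on $\mathcal H=L^2(G,\|g\|^{-d}dg)$ by right translation. Translation by $\exp tS$ changes the weight by a factor between $e^{-c|t|}$ and $e^{c|t|}$, where $c=d\|\operatorname{ad}S\|$. Hence we obtain a continuous representation $\sigma$, and
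$$|\langle\sigma(\exp tS)u,\sigma(\exp tS)w\rangle-\langle u,w\rangle|\le(e^{c|t|}-1)\|u\|\,\|w\|.$$
Differentiating at $t=0$ gives (2.3). Take $U$ from Lemma 2.2 for this $\sigma$.

Each $\lambda$ in the dual $E'$ gives a bounded intertwining operator $\iota_\lambda:E\to\mathcal H$, namely $\iota_\lambda(w)(g)=\lambda(\pi(g)w)$. Let $D_1,\dots,D_s$ be a basis for the elements of $\mathcal U(\mathfrak g_{\mathbb C})$ of order at most $\dim G$. For $w\in E^\infty$, Sobolev's lemma near $\mathbf 1$ bounds $|\lambda(w)|=|\iota_\lambda(w)(\mathbf 1)|$ by a constant times $\sum_a\|\iota_\lambda(D_aw)\|$. By the Riesz representation theorem in $\mathcal H^s$ there are $\psi_a\in\mathcal H$ with
$$\lambda(w)=\sum_a\langle\iota_\lambda(D_aw),\psi_a\rangle\qquad(w\in E^\infty).$$
Write $\operatorname{Ad}(\exp(-Z))D_a=\sum_b m_{ab}(Z)D_b$, where the $m_{ab}$ are entire. For $Z\in\mathfrak g$ we get
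$$\lambda(\pi(\exp Z)v)=\sum_{a,b}m_{ab}(Z)\,\langle\iota_\lambda\,\pi(\exp Z)D_bv,\ \psi_a\rangle .$$
By Lemma 3.3, applied to the vectors $D_bv\in E_K$, this function extends to a holomorphic function $f_\lambda$ on $U$.

By the identity theorem, $\lambda\mapsto f_\lambda$ is a linear map from $E'$ to the Fréchet space $\mathcal O(U)$ with closed graph. It is therefore continuous. So $f(Z)(\lambda)=f_\lambda(Z)$ defines a locally bounded map $f:U\to E''$, which is holomorphic by Cauchy's estimates. On $U\cap\mathfrak g$ it equals $\pi(\exp Z)v$. Its image in $E''/E$ vanishes there, hence on all of $U$. Thus $f$ takes values in $E$. $\square$

*Proof of Theorem 3.1.* For $X\in\omega$ and $v\in E_K$, Lemma 3.4 continues $t\mapsto\pi(\exp tX)v$ along the segment $[0,i]$. Denote the value at $t=i$ by $\Pi(X)v$. By uniqueness of continuation, $\Pi(X):E_K\to E$ is linear and
$$\pi(h)\,\Pi(X)=\Pi(\operatorname{Ad}(h)X)\,\pi(h)\qquad(h\in K).$$
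The action of $K$ on $E_K$ extends to $K_{\mathbb C}$. By Lemma 1.1(ii),
$$F_v(g\exp(iX)k)=\pi(g)\,\Pi(X)\,\pi(k)v\tag{3.3}$$
is well defined on $\Xi$. It extends the orbit map and satisfies $F_v(gzk)=\pi(g)F_{\pi(k)v}(z)$. It therefore remains only to show that every $F_v$ is holomorphic near every point $\exp(iX)$.

Take $U$ from Lemma 3.4, so small that $\|\operatorname{ad}Z\|<\pi$ on $U$. Then $\operatorname{ad}Z$ is the principal logarithm of $\operatorname{Ad}(\exp Z)$, so $\exp$ maps $U$ biholomorphically onto an open set $O$. The lemma provides holomorphic maps $f_v:O\to E$, linear in $v$, which agree with the orbit maps on $\exp(U\cap\mathfrak g)$. As $U$ is convex, $f_v(\exp iX')=\Pi(X')v$ for all $X'\in\omega$ near $X$.

By compactness there are a connected open set $O_1\supseteq\exp[0,iX]$ and connected open neighborhoods $G_1\subseteq\exp(U\cap\mathfrak g)$ and $K_1\subseteq K_{\mathbb C}$ of $\mathbf 1$ with $G_1O_1K_1\subseteq O$. For $g\in G_1$ we have
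$$f_v(gzk)=\pi(g)f_{\pi(k)v}(z)\qquad(z\in O_1,\ k\in K_1),$$
because both sides are holomorphic in $(z,k)$ and agree near $(\mathbf 1,\mathbf 1)$ in $G\times K$. Taking $z=\exp(iX')$, we see that $f_v=F_v$ at all points $g\exp(iX')k$ with $(g,X',k)$ near $(\mathbf 1,X,\mathbf 1)$. By Lemma 1.1(i) these points fill a neighborhood of $\exp(iX)$. $\square$

## 4. The complex Iwasawa decomposition

The continuation of the Iwasawa decomposition, which was the starting point in [KrSt04], is now a consequence. Let $G=NAK$ be an Iwasawa decomposition, and let $N_{\mathbb C},A_{\mathbb C}\subseteq G_{\mathbb C}$ be the complexifications of $N,A$.

**Corollary 4.1.** *The Iwasawa projections extend to holomorphic maps $n:\Xi\to N_{\mathbb C}$, $H:\Xi\to\mathfrak a_{\mathbb C}$ and $\kappa:\Xi\to K_{\mathbb C}$ with*
$$z=n(z)\exp(H(z))\,\kappa(z)\qquad(z\in\Xi).$$

*Proof.* Embed $G_{\mathbb C}$ in some $\mathrm{Sl}(m,\mathbb C)$. Then $K_{\mathbb C}$ and $N_{\mathbb C}A_{\mathbb C}\cong N_{\mathbb C}\rtimes A_{\mathbb C}$ are algebraic subgroups. Let $G$ act by right translation on the Banach space $E=C(NA\backslash G)$. Its $K$-finite vectors are smooth functions on the compact manifold $NA\backslash G\cong K$, hence are smooth vectors. The matrix entries of $\kappa:G\to K$ are among them.

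Applying Theorem 3.1 to these entries and evaluating at the base point, we extend $\kappa$ to a holomorphic matrix-valued function on $\Xi$. By the identity theorem the relations
$$\kappa(z)\in K_{\mathbb C},\qquad z\kappa(z)^{-1}\in N_{\mathbb C}A_{\mathbb C},\qquad \kappa(zk)=\kappa(z)k$$
persist from $(z,k)\in G\times K$ to $\Xi\times K_{\mathbb C}$. So $z\kappa(z)^{-1}=n(z)a(z)$, with $n$ and $a$ holomorphic and right $K_{\mathbb C}$-invariant. By Lemma 1.1, $\Xi/K_{\mathbb C}\cong\mathfrak p\times\omega$ is simply connected. Hence $a$ has a holomorphic logarithm $H$ with $H(\mathbf 1)=0$. $\square$

Taking inverses gives $B^1_{\mathbb C}G\subseteq K_{\mathbb C}A_{\mathbb C}N_{\mathbb C}$ with holomorphic projections. This recovers Theorem 1.8 of [KrSt04], together with its extension to all semisimple groups, which is Conjecture A of that paper.

## References

[AkGi90] D. N. Akhiezer and S. G. Gindikin, On Stein extensions of real symmetric spaces, *Math. Ann.* **286** (1990), 1–12.

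[BeKr14] J. Bernstein and B. Krötz, Smooth Fréchet globalizations of Harish-Chandra modules, *Israel J. Math.* **199** (2014), 45–111.

[CoTh73] J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.* **34** (1973), 251–270.

[FNO23] J. Frahm, K.-H. Neeb and G. Ólafsson, Nets of standard subspaces on non-compactly causal symmetric spaces, preprint, 2023.

[Hu02] A. Huckleberry, On certain domains in cycle spaces of flag manifolds, *Math. Ann.* **323** (2002), 797–810.

[KrSc09] B. Krötz and H. Schlichtkrull, Holomorphic extension of eigenfunctions, *Math. Ann.* **345** (2009), 835–841; arXiv:0812.0724.

[KrSt04] B. Krötz and R. J. Stanton, Holomorphic extensions of representations: (I) automorphic functions, *Ann. of Math.* **159** (2004), 641–724.

[Ma03] T. Matsuki, Stein extensions of Riemann symmetric spaces and some generalization, *J. Lie Theory* **13** (2003), 565–572.

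[Ro91] D. W. Robinson, *Elliptic Operators and Lie Groups*, Oxford University Press, 1991.

[Si24] T. Simon, Polynomial growth of holomorphic extensions of orbit maps of $K$-finite vectors at the boundary of the crown, arXiv:2403.13572.

[So88] W. Soergel, An irreducible not admissible Banach representation of $\mathrm{SL}(2,\mathbb R)$, *Proc. Amer. Math. Soc.* **104** (1988), 1322–1324.

[Wal88] N. R. Wallach, *Real Reductive Groups I*, Academic Press, 1988.
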